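\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,fullpage}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Quantum automorphisms of lexicographic products and modular decomposition of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract.} We compute the quantum automorphism group of the lexicographic product of any two finite graphs, with no regularity, transitivity or Sabidussi-type assumption. We also extend the quantum Sabidussi theorem to a large class of infinite graphs, and show that for general infinite graphs the classical wreath product formula does not imply the quantum one. The main tool is a quantum version of Gallai's theorem: every quantum isomorphism between graphs, finite or not, preserves the modular decomposition.\bigskip

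\section{Introduction}

A quantum permutation is a matrix of projections whose rows and columns are partitions of unity. Wang \cite{Wa} showed that on $n$ points these matrices define a compact quantum group $S_n^+$, which is infinite for $n\ge4$. Requiring compatibility with the edges of a finite graph $X$ gives its quantum automorphism group $\mathbb G_X$, with function algebra $A(X)$ \cite{Ba}. The same relations define quantum isomorphisms between two graphs \cite{At,LMR}. They also make sense for infinite graphs, as do free wreath products \cite{Vo}.

The lexicographic product $X\circ Y$ is the graph $Y$ with each vertex blown up to a copy of $X$, called a fibre. For finite graphs there is a canonical surjection onto Bichon's free wreath product,
\begin{equation}\label{star}
A(X\circ Y)\longrightarrow A(X)*_wA(Y).\tag{$*$}
\end{equation}
Its classical counterpart is bijective exactly under Sabidussi's conditions \cite{Sa}: either $X$ is connected or no two vertices of $Y$ have the same neighbours, and the same holds for the complements $X^c$, $Y^c$. Classical extensions to infinite graphs and to coloured digraphs are in \cite{He,DM}.

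The map \eqref{star} was shown to be bijective by Bichon \cite{Bi} for $X$ connected and $Y$ edgeless, by Banica and Bichon \cite{BB} under a spectral assumption, and by Chassaniol \cite{Ch} for regular graphs satisfying Sabidussi's conditions. The best result we know of is due to \'Arnad\'ottir, van Dobben de Bruyn, Kar, Roberson and Zeman \cite{Ar}. They remove regularity, and they compute $A(X\circ Y)$ without Sabidussi's conditions when the graphs are quantum vertex-transitive. This leaves two questions. What is $A(X\circ Y)$ for arbitrary finite graphs? And what happens for infinite graphs, where the counting arguments of \cite{Ch,Ar} are not available?

\medskip

We obtain the following results.
\begin{enumerate}
\item For \emph{all} finite graphs $X,Y$, possibly directed and edge-coloured, $A(X\circ Y)$ is an explicit free inhomogeneous wreath product in the sense of \cite{DF} (Theorem \ref{finite}).
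\item The corresponding description of quantum automorphisms, and with it Sabidussi's criterion, holds for every graph $Y$ of any cardinality when $X$ is undirected and has no infinite decreasing sequence of strong modules (Theorem \ref{main}). This covers every simple graph $X$ that is finite, locally finite or prime.
\item There are countable graphs for which every automorphism of $X\circ Y$ respects the fibres, but some finite-dimensional quantum automorphism does not (Theorem \ref{counter}). So the equivalence between the classical and the quantum formula, valid for finite graphs, fails in general.
\item Every quantum isomorphism between arbitrary graphs preserves the modular decomposition (Theorem \ref{gallai}).
\end{enumerate}

The last statement is the source of the first two. It also reduces quantum isomorphism of finite graphs, and their quantum automorphism groups up to monoidal equivalence, to the case of vertex-coloured prime graphs (Corollary \ref{reduction}). The decomposition into connected components was treated in \cite{Me,Ar}, and the decomposition into $2$-connected blocks in \cite{FMP,DF}. On the classical side, modular decomposition is used for automorphism groups in \cite{KZ} and related to coherent configurations in \cite{GGP}.

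Like \cite{Bi,Ch}, we study partial row sums of a magic unitary. Instead of counting, we show that the norms of certain vectors increase along Gallai's forcing relation \cite{Ga}, and hence are constant on its cycles.

\medskip

Sections 2 and 3 contain the preliminaries on free wreath products, quantum isomorphisms and modules. In Section 4 we state the results, derive them from Theorem \ref{gallai} and give examples. Section 5 proves Theorem \ref{gallai}.

\section{Quantum permutations and free wreath products}

All $C^*$-algebras and their morphisms are unital. We identify a projection on a Hilbert space with its range, and write $\wedge$ and $\vee$ for intersection and closed linear span. Sums of orthogonal projections converge strongly.

A \emph{magic unitary} on a Hilbert space $H\neq0$ is a matrix of projections, finite or not, all of whose rows and columns sum to $1$. Distinct entries of a row or of a column are then orthogonal. A \emph{quantum permutation algebra} is a $C^*$-algebra generated by the entries of a finite magic unitary $u$ and having a comultiplication $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$. The universal one of size $n$ is $A_s(n)=C(S_n^+)$.

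\begin{defin}
Let $(B,v)$ be a quantum permutation algebra, with $v$ indexed by $\Omega$. For $\alpha\in\Omega$ let $(A_\alpha,u^{(\alpha)})$ be a quantum permutation algebra, such that $A_\alpha$ and $A_\beta$ are copies of the same one whenever $v_{\alpha\beta}\ne0$. The \emph{free inhomogeneous wreath product} $(A_\alpha)_{\alpha}*_wB$ is the quotient of the free product of $B$ and all the $A_\alpha$ by the relations
$$u^{(\alpha)}_{xy}v_{\alpha\beta}=v_{\alpha\beta}u^{(\alpha)}_{xy}.$$
\end{defin}

By \cite[Section 3]{DF} this is a quantum permutation algebra. Its generating magic unitary has entry $u^{(\alpha)}_{xy}v_{\alpha\beta}$ in position $((x,\alpha),(y,\beta))$, read as $0$ if $v_{\alpha\beta}=0$. When all the $A_\alpha$ are copies of $A$ it is the free wreath product $A*_wB$ of \cite{Bi}.

\section{Quantum isomorphisms and modular decomposition of graphs}

\begin{defin}
A \emph{graph} is a non-empty set $X$, finite or infinite, with a map $c$ from $X\times X$ to a set of colours carrying an involution $k\mapsto\bar k$, such that $c(y,x)=\overline{c(x,y)}$. We call $c(x,x)$ the colour of the vertex $x$. The graph is \emph{undirected} if $c$ is symmetric.
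\end{defin}

A simple graph has one vertex colour and two symmetric colours, ``edge'' and ``non-edge''. A digraph with coloured arcs is encoded by letting $c(x,y)$ record the arcs in both directions. Subsets are regarded as induced subgraphs.

\begin{defin}
A \emph{quantum isomorphism} from $X$ to $X'$ is a magic unitary $u=(u_{xx'})_{x\in X,x'\in X'}$ such that
$$u_{xx'}u_{yy'}=0\quad\text{whenever } c(x,y)\ne c(x',y').$$
If one exists we write $X\cong_qX'$. If $X=X'$ we call $u$ a \emph{quantum automorphism}. For finite $X$, the universal $C^*$-algebra generated by the entries of a quantum automorphism is the quantum permutation algebra $A(X)=C(\mathbb G_X)$.
\end{defin}

The transpose of $u$ is a quantum isomorphism from $X'$ to $X$, and $\cong_q$ is an equivalence relation. Quantum isomorphic finite graphs have the same size. For $A\subset X$ and $B\subset X'$ we use the projections
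$$P_x^B=\sum_{b\in B}u_{xb},\qquad Q_{x'}^A=\sum_{a\in A}u_{ax'}.$$

Given graphs $Y$ and $(X_\alpha)_{\alpha\in Y}$, the \emph{substitution} $Y[X_\alpha]$ is the disjoint union of the \emph{parts} $X_\alpha$, with colour $c(\alpha,\beta)$ from $X_\alpha$ to $X_\beta$ for $\alpha\ne\beta$. We call $Y$ the \emph{quotient} by the parts. Its vertex colours play no role here, and unless we specify them all vertices of a quotient have one fixed colour. If all the parts are copies of $X$ we get the \emph{lexicographic product} $X\circ Y$, with \emph{fibres} $X_\alpha=X\times\{\alpha\}$.

A quantum isomorphism between two substitutions \emph{respects the parts} if $u_{xx'}u_{yy'}\neq0$ implies that $x,y$ lie in one part exactly when $x',y'$ do. The next two lemmas adapt the standard argument of \cite{Bi}.

\begin{lem}\label{parts}
The quantum isomorphisms $u$ from $Y[X_\alpha]$ to $Y'[X'_\beta]$ on $H$ that respect the parts are exactly those obtained as follows. Choose a quantum isomorphism $v$ from $Y$ to $Y'$ on $H$ and, whenever $v_{\alpha\beta}\ne0$, a quantum isomorphism $w^{\alpha\beta}$ from $X_\alpha$ to $X'_\beta$ on $v_{\alpha\beta}H$. The $(\alpha,\beta)$ block of $u$ is $w^{\alpha\beta}$, or $0$ if $v_{\alpha\beta}=0$.
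\end{lem}

\begin{proof}
Let $u$ respect the parts, and put $B=X'_\beta$. For $x,y\in X_\alpha$ we have $P_x^B(1-P_y^B)=0$, so $P_x^B$ does not depend on $x\in X_\alpha$. Likewise $Q_{x'}^{X_\alpha}$ does not depend on $x'\in B$. Both therefore equal the join $v_{\alpha\beta}$ of the entries of the $(\alpha,\beta)$ block. It follows that $v$ is a magic unitary and that each non-zero block is a quantum isomorphism on $v_{\alpha\beta}H$. Writing the entries of $v$ as row sums of $u$ shows that $v$ is a quantum isomorphism.

Conversely, the given data define a magic unitary. Two entries from the same block satisfy the required relation by the choice of $w^{\alpha\beta}$. Entries from different blocks $(\alpha,\beta)$ and $(\gamma,\delta)$ are orthogonal unless $\alpha\ne\gamma$, $\beta\ne\delta$ and $c(\alpha,\gamma)=c(\beta,\delta)$. So $u$ is a quantum isomorphism respecting the parts.
\end{proof}

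In particular, the quantum automorphisms of $X\circ Y$ that respect the fibres are those of free wreath product form $u^{(\alpha)}_{xy}v_{\alpha\beta}$. Here $u^{(\alpha)}=\sum_\beta w^{\alpha\beta}$ is a quantum automorphism of $X$ commuting with row $\alpha$ of $v$.

\begin{lem}\label{wreath}
Let $Y$ be a finite vertex-coloured graph. Let the $X_\alpha$ be finite graphs, with $X_\alpha\cong X_\beta$ if $\alpha,\beta$ have the same colour and $X_\alpha\not\cong_qX_\beta$ otherwise. If every quantum automorphism of $Z=Y[X_\alpha]$ respects the parts, then
$$A(Z)\simeq(A(X_\alpha))_\alpha*_wA(Y)$$
as quantum permutation algebras.
\end{lem}

\begin{proof}
Identify the parts of each colour with one another. Represent $A(Z)$ faithfully and apply Lemma \ref{parts} to its generating matrix. The matrix $v$ preserves vertex colours, and $u^{(\alpha)}=\sum_\beta w^{\alpha\beta}$ is a quantum automorphism of $X_\alpha$ commuting with row $\alpha$ of $v$. All their entries lie in $A(Z)$, so we get a morphism from the wreath product to $A(Z)$. The converse part of Lemma \ref{parts}, with $w^{\alpha\beta}=u^{(\alpha)}v_{\alpha\beta}$, gives a morphism in the other direction. The two morphisms exchange the generating magic unitaries.
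\end{proof}

We now recall modular decomposition. A \emph{module} of a graph $X$ is a non-empty set $M\subset X$ such that $c(z,x)=c(z,y)$ for all $x,y\in M$ and $z\notin M$. It is \emph{strong} if it is comparable under inclusion with every module that it meets. A graph is \emph{prime} if it has at least three vertices and its only modules are itself and the singletons. A \emph{$k$-cut} of a graph is a partition $(A,B)$ into non-empty sets with $c(a,b)=k$ for all $a\in A$, $b\in B$. Both sides of a cut are modules, and having a $k$-cut is the same as having a $\bar k$-cut.

For $x\ne y$ we use the following notation:
\begin{itemize}
\item $m(x,y)$ is the smallest module containing $x$ and $y$;
\item $s(x,y)$ is the smallest strong module containing $x$ and $y$;
\item $C(x,y)$ is the largest strong module containing $x$ but not $y$.
\end{itemize}
These exist because non-empty intersections of modules, or of strong modules, are of the same kind, and the union of a chain of strong modules is strong. The sets $s(x,y)$ are the \emph{nodes} of $X$. The \emph{children} of a node are its maximal proper strong submodules. Thus $C(x,y)$ and $C(y,x)$ are distinct children of $s(x,y)$. A finite graph with at least two vertices is itself a node.

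\begin{theorem}[Gallai \cite{Ga}; Harju and Rozenberg \cite{HR} in this generality]
The children of a node $S$ partition $S$, and one of the following holds.
\begin{enumerate}
\item The quotient of $S$ by its children is prime.
\item There are a colour $k$ and a linear order on the children such that $c(C,D)=k$ whenever $C<D$.
\end{enumerate}
\end{theorem}

We say that $S$ is a \emph{prime node} in the first case and has \emph{type $k$} in the second. The types $k$ and $\bar k$ are identified.

\begin{lem}\label{facts}
\begin{enumerate}[(a)]
\item A graph with a $k$-cut has no $l$-cut for $l\notin\{k,\bar k\}$.
\item A prime node $S$ has no cut, and $m(x,y)=S$ for $x,y$ in different children.
\item A node of type $k$ has a $k$-cut, and none of its children has one.
\item If $Y$ is prime, the parts of $Y[X_\alpha]$ are its maximal proper modules. Hence it is a prime node whose children are the parts.
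\end{enumerate}
\end{lem}

\begin{proof}
(a) Given two cuts, some pair of vertices is separated by both.

(b) A module in $S$ meeting two children is a union of children, hence equals $S$. Each side of a cut would therefore lie in a child, but there are at least three children.

(c) The first claim is clear. Let $(A,B)$ be a $k$-cut of a child $C$. If $C$ is not the last child, then $B\cup\bigcup_{D>C}D$ is a module that meets $C$ and is not comparable with it. If $C$ is the last child, use $A\cup\bigcup_{D<C}D$. Either way $C$ is not strong, a contradiction.

(d) Let $M$ be a module meeting two parts. Its image in $Y$ is a module, so $M$ meets all the parts. Since $Y\setminus\{\alpha\}$ is not a module, each vertex of $X_\alpha$ has different colours to two vertices of $M$, and so lies in $M$.
\end{proof}

A strong module $K$ is \emph{well-founded} if it contains no infinite strictly decreasing sequence of strong modules. Its \emph{rank} is then the ordinal
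$$\rho(K)=\sup\{\rho(L)+1\mid L\subsetneq K\text{ strong}\}.$$
Otherwise we put $\rho(K)=\infty$, which is larger than every ordinal. Finite graphs and prime graphs are well-founded. So are locally finite simple graphs: there an infinite module has no outside neighbour, so an infinite strong module is a connected component or the whole graph.

\section{Lexicographic product of graphs}

Fix graphs $X$ and $Y$, with all vertices of $Y$ of the same colour. For $\alpha,\beta\in Y$ write $\alpha\equiv\beta$ if $\alpha=\beta$, or if there is a colour $k=\bar k$ such that
$$X\text{ has a $k$-cut},\qquad c(\alpha,\beta)=k,\qquad\{\alpha,\beta\}\text{ is a module of }Y.$$
By Lemma \ref{facts}(a) at most one colour $k$ occurs. It follows that $\equiv$ is an equivalence relation whose classes $T$ are modules. If $\overline Y$ denotes the quotient of $Y$ by these classes, then
$$X\circ Y=\overline Y[X\circ T].$$
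We call the parts $X\circ T$ the \emph{blocks}.

For simple graphs, $\equiv$ means having the same open neighbourhood if $X$ is disconnected, having the same closed neighbourhood if $X^c$ is disconnected, and equality otherwise. So Sabidussi's conditions say exactly that $\equiv$ is equality.

\begin{theorem}\label{main}
Assume that $X$ and $Y$ are finite, or that $X$ is undirected and well-founded and $Y$ is arbitrary. Then every quantum automorphism of $X\circ Y$ respects the blocks, and so is given by Lemma \ref{parts}. All quantum automorphisms respect the fibres if and only if $\equiv$ is equality.
\end{theorem}

\begin{theorem}\label{finite}
Let $X$ and $Y$ be any finite graphs, and give each vertex $T$ of $\overline Y$ the colour $|T|$. Then
$$A(X\circ Y)\simeq\big(A(X\circ T)\big)_{T\in\overline Y}*_wA(\overline Y).$$
The map \eqref{star} is an isomorphism if and only if $\equiv$ is equality.
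\end{theorem}

\begin{theorem}\label{counter}
There are countable simple graphs $X,Y$ satisfying Sabidussi's conditions such that every automorphism of $X\circ Y$ respects the fibres, while some quantum automorphism on a finite-dimensional space does not.
\end{theorem}

The first two theorems rest on the following one. Let $u$ be a quantum isomorphism between arbitrary graphs $Z$ and $Z'$. For strong modules $K\subset Z$ and $K'\subset Z'$ put
$$U_{KK'}=\bigwedge_{x\in K}P_x^{K'}\ \wedge\bigwedge_{x'\in K'}Q_{x'}^K .$$
For a classical isomorphism this is $1$ if $K$ is mapped onto $K'$, and $0$ otherwise.

\begin{theorem}[Quantum Gallai theorem]\label{gallai}
\leavevmode
\begin{enumerate}[(i)]
\item The matrix $(U_{SS'})$, indexed by the nodes of $Z$ and $Z'$, is a magic unitary. If $U_{SS'}\ne0$, the matrix $(U_{CC'})$, indexed by the children of $S$ and $S'$, is a quantum isomorphism between their quotients on the range of $U_{SS'}$.
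\item Let $x\ne y$ and $x'\neq y'$. Put $S=s(x,y)$, $C=C(x,y)$, $D=C(y,x)$, and define $S',C',D'$ likewise. Then
$$P_x^{C'}P_y^{D'}=U_{CC'}U_{DD'}.$$
In particular, if $u_{xx'}u_{yy'}\ne0$, then $U_{CC'}$, $U_{DD'}$ and $U_{SS'}$ are non-zero.
\item If $U_{KK'}\ne0$ then $\rho(K)=\rho(K')$. If moreover $K$ is well-founded, then $(u_{xx'})_{x\in K,x'\in K'}$ is a quantum isomorphism from $K$ to $K'$ on the range of $U_{KK'}$.
\end{enumerate}
\end{theorem}

We postpone the proof to Section 5 and use the theorem freely in this section.

Call a strong module of $X\circ Y$ \emph{small} if it is a proper subset of a fibre. Since fibres are modules, every other strong module is a union of fibres. The following is a simple case of the classical description of the strong modules of a product, for which see \cite{IW}.

\begin{lem}\label{small}
The small strong modules are exactly the proper strong modules of the fibres. If $X$ is well-founded, a strong module $K$ of $X\circ Y$ is small if and only if $\rho(K)<\rho(X)$.
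\end{lem}

\begin{proof}
Modules of a fibre are modules of $X\circ Y$, so a small strong module is strong in its fibre. Conversely, let $K\subsetneq X_\alpha$ be strong in $X_\alpha$, and let $N$ be a module of $X\circ Y$ that meets $K$ and does not contain it. Then $N\cap X_\alpha\subset K$. Suppose that $N$ has a vertex $n\notin X_\alpha$. For $a\in N\cap X_\alpha$ and $b\in X_\alpha\setminus N$, the colour $c(b,a)=c(b,n)$ is independent of $a$ and $b$. So $X_\alpha\setminus N$ is a module of $X_\alpha$. It meets $K$ and is not comparable with $K$, a contradiction. Hence $N\subset K$, and $K$ is strong in $X\circ Y$.

A small strong module thus has the same rank as in $X$, which is less than $\rho(X)$. A union of fibres strictly contains every proper strong module of a fibre, so its rank is at least $\rho(X)$.
\end{proof}

Call two distinct vertices $z,w$ of $X\circ Y$ \emph{close} if $C(z,w)$ and $C(w,z)$ are both small.

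\begin{lem}\label{close}
Let $z\in X_\alpha$ and $w\in X_\beta$ be distinct, and let $S=s(z,w)$.
\begin{enumerate}[(a)]
\item If $\alpha\equiv\beta$, then $z,w$ are close.
\item If $z,w$ are close and $\alpha\ne\beta$, then $X_\alpha$ and $X_\beta$ are unions of children of $S$, and $S$ has a type $k$ such that $X$ has a $k$-cut. If $k=\bar k$, then $\alpha\equiv\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By symmetry it suffices to show that $C=C(z,w)$ does not contain $X_\alpha$. This is clear if $\alpha=\beta$. Otherwise $k=c(\alpha,\beta)$ is symmetric and $X_\alpha$ has a $k$-cut $(A,B)$ with $z\in A$. The set $B\cup X_\beta$ is a module containing $w$ but not $z$. It is not comparable with the strong module $C$, so it is disjoint from $C$.

(b) The strong module $S$ meets two fibres, so it contains $X_\alpha$ and $X_\beta$. One child of $S$ is a proper subset of $X_\alpha$, so no child contains $X_\alpha$. Hence $X_\alpha$ is a union of at least two children, and so is $X_\beta$. By Lemma \ref{facts}(b), $S$ is not prime, so it has some type $k$, and $X_\alpha$ has a $k$-cut. If $k=\bar k$, every union of children is a module. Then $\{\alpha,\beta\}$ is a module of $Y$, and $c(\alpha,\beta)=k$.
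\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be a quantum automorphism with $u_{zz'}u_{ww'}\ne0$, where $z\ne w$ and hence $z'\ne w'$. By Theorem \ref{gallai}(ii),(iii) and Lemma \ref{small}, the vertices $z,w$ are close if and only if $z',w'$ are. Suppose that $X$ has no $k$-cut with $k\ne\bar k$. Then, by Lemma \ref{close}, being close means lying in the same block, so $u$ respects the blocks.

In the remaining case $X$ and $Y$ are finite and $X$ has a $k$-cut with $k\neq\bar k$. The blocks are then the fibres. After transposing $u$ if necessary, we have to exclude that $z,w$ lie in one fibre while $z'\in X_{\alpha}$ and $w'\in X_{\beta}$ with $\alpha\ne\beta$.

In that situation $z',w'$ are close. So $S'=s(z',w')$ has type $k$, and $X_\alpha,X_\beta$ are unions of its children. We may assume that $c(\alpha,\beta)=k$. The node $S=s(z,w)$ has the same rank as $S'$, so both are unions of fibres, and $u$ restricts to a quantum isomorphism from $S$ to $S'$ on the range of $U_{SS'}$.

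For $t\in S$ let $d(t)$ be the number of $r\in S\setminus\{t\}$ with $c(r,t)=k$, and define $d'$ on $S'$ in the same way. Summing $u_{rr'}u_{tt'}$ over the $r$ counted by $d(t)$ and the $r'$ counted by $d'(t')$ gives
$$d(t)u_{tt'}=d'(t')u_{tt'}.$$
Hence $d(z)=d'(z')$ and $d(w)=d'(w')$. Now $\lfloor d(t)/|X|\rfloor$ is the number of other fibres in $S$ having colour $k$ to the fibre of $t$, and similarly for $d'$. This number is the same for $z$ and $w$. It is strictly larger for $w'$ than for $z'$: in the linear order of the children of $S'$, every fibre preceding $X_\alpha$ precedes $X_\beta$, and so does $X_\alpha$. This is a contradiction.

Finally, if $\equiv$ is equality, the blocks are the fibres. If $\alpha\equiv\beta$ with $\alpha\ne\beta$, take a $k$-cut $(A,B)$ of $X$. Exchanging $A\times\{\alpha\}$ with $A\times\{\beta\}$ is an automorphism that does not respect the fibres.
\end{proof}

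\begin{proof}[Proof of Theorem \ref{finite}]
Two blocks of the same size are isomorphic, and blocks of different sizes are not quantum isomorphic. The formula follows from Theorem \ref{main} and Lemma \ref{wreath}. If $\equiv$ is equality, it says that \eqref{star} is bijective. If not, the automorphism just constructed is a character of $A(X\circ Y)$ that does not factor through \eqref{star}.
\end{proof}

Theorem \ref{gallai} applies equally to graphs that are not products.

\begin{cor}\label{root}
Let $u$ be a quantum isomorphism from $Z$ to $Z'$, and assume that $Z$ is itself a node. Then $Z'$ is a node and $u$ respects the partitions into children, so it is given by Lemma \ref{parts}. In particular, if $Y$ is prime and $X$ is any graph, every quantum automorphism of $X\circ Y$ respects the fibres.
\end{cor}

\begin{proof}
If $K'\neq Z'$, pick $b\notin K'$. Then $U_{ZK'}$ is orthogonal to $\sum_xu_{xb}=1$, so it vanishes. Likewise $U_{KZ'}=0$ for $K\ne Z$. By Theorem \ref{gallai}(i), $Z'$ is a node. By (ii), if $u_{xx'}u_{yy'}\ne0$ and $x\neq y$, then $s(x,y)=Z$ if and only if $s(x',y')=Z'$. This says that $u$ respects the children. The last claim follows from Lemma \ref{facts}(d).
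\end{proof}

For a finite graph $Z$ with at least two vertices, let $Z^*$ be the quotient by its children, each vertex being coloured by the quantum isomorphism class of the child.

\begin{cor}\label{reduction}
Let $Z,Z'$ be finite graphs with at least two vertices.
\begin{enumerate}[(a)]
\item $Z\cong_qZ'$ if and only if $Z^*\cong_q(Z')^*$.
\item If quantum isomorphic children of $Z$ are isomorphic, then $A(Z)\simeq(A(C))_{C\in Z^*}*_wA(Z^*)$.
\item If $Z$ is simple, $\mathbb G_Z$ is monoidally equivalent to an iterated free inhomogeneous wreath product of quantum automorphism groups of vertex-coloured prime, complete and edgeless graphs.
\end{enumerate}
\end{cor}

\begin{proof}
Necessity in (a) follows from Corollary \ref{root} and Lemma \ref{parts}. For sufficiency, put $v$ and the finitely many $w^{\alpha\beta}$ on different factors of a tensor product, cut $w^{\alpha\beta}$ down by $v_{\alpha\beta}$, and apply Lemma \ref{parts}. Part (b) follows from Corollary \ref{root} and Lemma \ref{wreath}.

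For (c) we construct, by induction on $|Z|$, a simple graph $\widetilde Z\cong_qZ$ in which quantum isomorphic children of any node are isomorphic. Replace each child of $Z$ by such a graph, using a single representative for each quantum isomorphism class. Lemma \ref{parts} gives a quantum isomorphism from $Z$ to the resulting graph $\widetilde Z$. It respects the parts and, by Corollary \ref{root}, the children. So the new parts are the children of $\widetilde Z$. Now (b) applies at every node of $\widetilde Z$. Finally, quantum isomorphic finite simple graphs have monoidally equivalent quantum automorphism groups \cite{Br}.
\end{proof}

\begin{remark}
For finite simple graphs, a block with $|T|=t>1$ is, up to complementation, the disjoint union $tX$ of $t$ copies of a disconnected graph $X$. Suppose that $X$ consists of $m_i$ copies of connected graphs $X_i$ that are pairwise not quantum isomorphic. Then $A(tX)$ is the free product of the algebras $A(X_i)*_wA_s(tm_i)$, as is known \cite{Me,DF}. In all cases, Corollary \ref{root} describes $A(tX)$ through quantum isomorphisms between the components, in agreement with \cite[Theorem 5.3]{Ar}.
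\end{remark}

\begin{example}
Let $X=K_1\sqcup C_5$, and let $Y$ be the path on four vertices with each end replaced by $t\ge2$ non-adjacent twins. Sabidussi's conditions fail, and neither graph is regular. Here $\overline Y$ is the path coloured $t,1,1,t$, so $A(\overline Y)=A_s(2)$. Since $A(C_5)=C(\mathcal D_5)$, with $\mathcal D_5$ the dihedral group of order $10$, we get
$$A(X\circ Y)\simeq\Big(C(\mathcal D_5)*A_s(t)*\big(C(\mathcal D_5)*_wA_s(t)\big)\Big)*_wA_s(2).$$
\end{example}

\begin{example}
The Rado graph $R$ is prime. Hence, for every simple graph $Y$, all quantum automorphisms of $R\circ Y$ respect the fibres. Also $R\not\cong_qR\circ R$, by Theorem \ref{gallai}(iii), since the ranks are $1$ and $2$.
\end{example}

\begin{proof}[Proof of Theorem \ref{counter}]
By \cite{At} there are non-isomorphic finite simple graphs $G_0,G_1$ with a quantum isomorphism on a finite-dimensional space. To obtain $\Gamma_i$, add to $G_i$ a vertex adjacent to all the others, and then attach a pendant vertex $\hat a$ to every vertex $a$. The graphs $\Gamma_0,\Gamma_1$ are not isomorphic, since $G_i$ can be recovered from $\Gamma_i$. The quantum isomorphism extends to a quantum isomorphism $v$ from $\Gamma_0$ to $\Gamma_1$, which fixes the added vertex and has $v_{\hat a\hat b}=v_{ab}$.

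Each $\Gamma_i$ is prime. Indeed, a module with at least two vertices contains a non-pendant vertex $a$, and then also $\hat a$. It therefore contains all the neighbours of $a$, and by connectedness it is everything.

Put $F_0=\Gamma_1$ and $F_i=\Gamma_0$ for $i\in\mathbb Z\setminus\{0\}$, and fix a base vertex in each of $\Gamma_0,\Gamma_1$. Let $W$ be the set of sequences $w\in\prod_{i\in\mathbb Z}F_i$ with almost all terms equal to the base vertex. Two sequences are adjacent if their terms are adjacent at the largest index where they differ. Then $W=X\circ Y$, where $X$ uses the indices $i\le0$ and $Y$ the indices $i>0$. By Lemma \ref{facts}(b),(d), $X$ has no cut, so Sabidussi's conditions hold.

Let $W_i(w)$ be the module formed by the sequences agreeing with $w$ at all indices $>i$. If $i$ is the largest index where $w$ and $z$ differ, Lemma \ref{facts}(d) shows that $m(w,z)=W_i(w)$, and that the quotient of this graph by its maximal proper modules is $F_i$. So the fibres $W_0(w)$ are exactly the modules $m(w,z)$ with quotient $\Gamma_1$. Every automorphism therefore permutes the fibres.

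Now define
$$u_{ww'}=\begin{cases}v_{w_{-1}w'_0}\otimes v_{w'_1w_0}&\text{if }w'_{i+1}=w_i\text{ for all }i\ne-1,0,\\0&\text{otherwise.}\end{cases}$$
This is a magic unitary. If $u_{ww'}u_{zz'}\ne0$, then for every $i$ the pairs $(w_i,z_i)$ and $(w'_{i+1},z'_{i+1})$ are both equal, both adjacent, or both distinct and non-adjacent. So $u$ is a quantum automorphism. Choose $w,z$ whose largest differing index is $0$, and $w',z'$ with $u_{ww'}u_{zz'}\neq0$. Then $w',z'$ differ at index $1$. Hence $w,z$ lie in one fibre and $w',z'$ do not.
\end{proof}

\begin{remark}
Theorem \ref{counter} shows that well-foundedness cannot be dropped from Theorem \ref{main}. Neither can undirectedness, even classically: if $X$ is a two-element linear order and $Y$ is the ordered set $\mathbb Z$, then $X\circ Y\cong\mathbb Z$, and translation by one does not respect the fibres. Theorem \ref{gallai} holds in these cases too, but we do not obtain a necessary and sufficient criterion for them.
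\end{remark}

\section{Proof of the quantum Gallai theorem}

Fix a quantum isomorphism $u$ from $Z$ to $Z'$. For non-empty $A\subset Z$ and $B\subset Z'$ put
$$[A\subset B]=\bigwedge_{x\in A}P_x^B,\qquad[A\supset B]=\bigwedge_{b\in B}Q_b^A,\qquad[A=B]=[A\subset B]\wedge[A\supset B],$$
$$[A\subsetneq B]=[A\subset B]-[A=B],\qquad[A\supsetneq B]=[A\supset B]-[A=B].$$
The left entry is always a subset of $Z$, and $U_{KK'}=[K=K']$. The projection $[A\subset B]$ decreases with $A$ and increases with $B$, and the opposite holds for $[A\supset B]$. Writing each side as a join of entries of $u$, we get
\begin{equation}\label{compl}
1-[A\subset B]=\bigvee_{b\notin B}Q_b^A,\qquad1-[A\supset B]=\bigvee_{y\notin A}P_y^B .
\end{equation}
In particular
\begin{equation}\label{orth}
[A\subset B]\perp[A\supset B_1]\ \text{ if }B_1\not\subset B,\qquad[A\subset B]\perp[A_1\supset B]\ \text{ if }A\not\subset A_1 .
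\end{equation}
Each statement below has a \emph{transpose}, obtained by applying it to the transpose of $u$. This exchanges $Z$ with $Z'$, $P$ with $Q$, and $[\,\subset\,]$ with $[\,\supset\,]$.

\begin{lem}\label{forcing}
Let $N$ be a module of $Z'$, and write $P_x=P_x^N$. If $x,z\ne y$ and $m(x,y)=m(z,y)$, then $P_xP_y=P_zP_y$. Consequently, if $K$ is a strong module of $Z$, $x\in K$ and $y\notin K$, then
$$P_xP_y=[K\subset N]P_y.$$
\end{lem}

\begin{proof}
For distinct $a,b\in Z\setminus\{y\}$ write $a\to b$ if $c(b,a)\ne c(b,y)$. Suppose that $a\to b$, and let $b'\notin N$. The colour from $b'$ to $N$ is constant, so it differs from $c(b,a)$ or from $c(b,y)$. Hence $P_au_{bb'}=0$ or $u_{bb'}P_y=0$. Summing $P_au_{bb'}P_y=0$ over $b'\notin N$ gives
$$P_aP_y=P_aP_bP_y .$$
So for $\xi$ in the range of $P_y$ we have $P_a\xi=P_a(P_b\xi)$. Thus $\|P_a\xi\|\le\|P_b\xi\|$, with equality only if $P_a\xi=P_b\xi$.

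The vertices reachable from $x$ along arrows, including $x$, form a module together with $y$. This module contains $m(x,y)$, hence $z$. By symmetry $x$ is reachable from $z$. Along a closed walk through $x$ and $z$ all the inequalities are equalities, so $P_x\xi=P_z\xi$.

For the last claim, $m(z,y)$ contains $K$ for every $z\in K$, because $K$ is strong. So $m(z,y)$ does not depend on $z\in K$, and the range of $P_xP_y$ lies in $[K\subset N]$. Therefore $P_xP_y=[K\subset N]P_xP_y=[K\subset N]P_y$.
\end{proof}

\begin{lem}\label{join}
If $K$ is a strong module of $Z$ and $N$ is a module of $Z'$, then
$$[K\supsetneq N]=\bigvee_{x\in K}\big(P_x^N-[K\subset N]\big).$$
\end{lem}

\begin{proof}
Put $p=[K\subset N]$ and $q=[K\supset N]$, and let $r$ be the right-hand side, so that $r\perp p$. By Lemma \ref{forcing}, $r\perp P_y^N$ for all $y\notin K$. Hence $r\le q$ by \eqref{compl}. For any $n\in N$ we have
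$$q\le Q_n^K\le\bigvee_{x\in K}P_x^N=p+r,$$
so $q-r\le p\wedge q$. The reverse inequality holds because $p\perp r$.
\end{proof}

\begin{lem}[Key lemma]\label{key}
Let $S$ be a node of $Z$ and $K'$ a strong module of $Z'$, and write $P_x=P_x^{K'}$. Then:
\begin{enumerate}
\item $P_xP_y=[S\subset K']$ whenever $x,y$ lie in different children of $S$;
\item $P_x-[S\subset K']\le[C\supset K']$ whenever $x$ lies in the child $C$;
\item $[S\supsetneq K']=\sum_C[C\supset K']$, the sum being over the children of $S$.
\end{enumerate}
\end{lem}

\begin{proof}
The projections $[C\supset K']$ are mutually orthogonal. Their sum $E$ satisfies $E\le[S\supsetneq K']$ by \eqref{orth}. We first check that, for given $S$ and $K'$, the three statements are equivalent. Let $x$ lie in the child $C$, and put $r=P_x-[S\subset K']$.

If (1) holds, then $r\perp P_y$ for $y\in S\setminus C$. The same is true for $y\notin S$ by Lemma \ref{forcing}, so (2) follows from \eqref{compl}. Next, (2) implies (3) by Lemma \ref{join}. If (3) holds, then $r\le E$ by Lemma \ref{join}, and $r\perp[D\supset K']$ for children $D\ne C$ by \eqref{compl}. Hence $r\le[C\supset K']$, which is orthogonal to $P_y$ for $y\notin C$. This gives (1).

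\medskip
\underline{Case 1: $S$ is prime.} Let $x\in C$, $y\in D$ with $C\ne D$, and pick $z$ in a third child. By Lemma \ref{facts}(b) and Lemma \ref{forcing}, $P_xP_y=P_tP_y$ for all $t\in S\setminus D$. In the same way $P_yP_x=P_zP_x$, and $P_xP_z=P_tP_z$ for $t\in D$. Taking adjoints in the former identity, we get $P_xP_y=P_tP_z$ for $t\in D$. So the range of $P_xP_y$ lies in $P_t$ for every $t\in S$, and
$$P_xP_y=[S\subset K']P_xP_y=[S\subset K'].$$

\medskip
\underline{Case 2: $S$ has type $k$ and $K'$ has no $k$-cut.} We prove that $[S\supset K']=E$, which implies (3). Let $\xi\in[S\supset K']$, and let $A$ be the union of an initial segment of the children. If $a,b\in K'$ are distinct and $c(a,b)\ne k$, then $Q_a^AQ_b^{S\setminus A}=0$. Since $\xi=Q_b^A\xi+Q_b^{S\setminus A}\xi$, we obtain
$$Q_a^A\xi=Q_a^AQ_b^A\xi.$$
So $\|Q_a^A\xi\|\le\|Q_b^A\xi\|$, with equality only if the two vectors coincide.

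The relation $c(a,b)\ne k$ makes $K'$ a strongly connected digraph, since a non-empty proper subset closed under it would be the first side of a $k$-cut. Hence $Q_a^A\xi$ does not depend on $a\in K'$. Each child $C$ is a difference of two initial segments, so $Q_a^C\xi$ does not depend on $a$ either, and therefore lies in $[C\supset K']$. Thus $\xi=\sum_CQ_a^C\xi$ lies in $E$.

\medskip
\underline{Case 3: $S$ has type $k$ and $K'$ is arbitrary.} By Case 2, every strong module $L'\supset K'$ with no $k$-cut satisfies
\begin{equation}\label{below}
[S\supset L']=\sum_C[C\supset L']\le E.
\end{equation}
Write $Q_a=Q_a^S$. Fix $x'\in K'$ and $w'\notin K'$. We claim that
$$Q_{w'}Q_{x'}=Q_{w'}[S\supset L']$$
for some such $L'$. Put $S'=s(x',w')$ and $C'=C(x',w')$, so that $K'\subset C'\subset S'$.

If $S'$ has type $k$, take $L'=C'$. It has no $k$-cut by Lemma \ref{facts}(c), and the identity is the adjoint of the transpose of Lemma \ref{forcing}. Otherwise take $L'=S'$, which has no $k$-cut by Lemma \ref{facts}. Either $S'$ is prime, or it has a type $l$ for which $S$ has no $l$-cut. The transpose of Case 1 or of Case 2 then gives $Q_{w'}Q_{x'}=[S\supset S']=Q_{w'}[S\supset S']$. This proves the claim.

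Now let $\xi\in[S\supset K']-E$. By the claim and \eqref{below},
$$Q_{w'}\xi=Q_{w'}Q_{x'}\xi=0\qquad\text{for all }w'\notin K'.$$
So $\xi\in[S\subset K']$ by \eqref{compl}. Hence $[S\supset K']-E\le[S=K']$, and (3) follows.
\end{proof}

\begin{lem}\label{strict}
Let $K'$ be a strong module of $Z'$.
\begin{enumerate}[(a)]
\item If $C$ is a child of a node $S$ of $Z$, then $[C\subsetneq K']=[S\subset K']$.
\item If $K$ is a strong module of $Z$, then $[K\supsetneq K']=\bigvee_L[L\supset K']$, where $L$ runs over the strong modules strictly contained in $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $[S\subset K']\le[C\subsetneq K']$ by \eqref{orth}. By Lemma \ref{key}(2), the projection $[C\subset K']-[S\subset K']$ lies below $[C\supset K']$, hence below $[C=K']$. This gives the reverse inequality.

(b) The inequality $\ge$ follows from \eqref{orth}. If $K$ is a singleton, both sides vanish by Lemma \ref{join}. If $K$ is a node, use Lemma \ref{key}(3). Otherwise fix $x\in K$. The modules $L=s(x,y)$, for $y\in K\setminus\{x\}$, form a chain of proper strong submodules with union $K$, so $\bigwedge_L[L\subset K']=[K\subset K']$. By Lemma \ref{join},
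$$P_x^{K'}-[K\subset K']=\bigvee_L\big(P_x^{K'}-[L\subset K']\big)\le\bigvee_L[L\supset K'].$$
Taking the join over $x\in K$ and using Lemma \ref{join} again finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gallai}]
We begin with the identity in (ii). By Lemma \ref{join},
$$P_x^{C'}=U_{CC'}+[C\subsetneq C']+r\qquad\text{with } r\le[C\supsetneq C'].$$
Lemma \ref{strict}(a) and its transpose give
$$[C\subsetneq C']=[S\subset C']\le P_y^{C'},\qquad[C\supsetneq C']=[C\supset S']\le1-P_y^{S'},$$
where the last inequality uses $y\notin C$. Both projections are orthogonal to $P_y^{D'}$, so $P_x^{C'}P_y^{D'}=U_{CC'}P_y^{D'}$. Symmetrically $P_x^{C'}P_y^{D'}=P_x^{C'}U_{DD'}$. Multiplying the latter on the left by $U_{CC'}$ and using the former, we get $P_x^{C'}P_y^{D'}=U_{CC'}U_{DD'}$. In particular
$$u_{xx'}u_{yy'}=u_{xx'}U_{CC'}U_{DD'}u_{yy'}.$$
The rest of (ii) follows from the inequality $U_{CC'}\le U_{SS'}$ proved next.

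\medskip
(i) By \eqref{orth}, distinct projections $U_{KK'}$ in one row or column are orthogonal. Let $C,C'$ be any children of nodes $S,S'$. By \eqref{orth} and Lemma \ref{strict}(a), $U_{CC'}\le[C\subsetneq S']=[S\subset S']$. Together with the transposed inequality this gives $U_{CC'}\le U_{SS'}$.

Conversely, fix $C$. Lemma \ref{strict}(a) and the transpose of Lemma \ref{key}(3) give
$$U_{SS'}\le[S\subset S']=[C\subsetneq S']=\sum_{C'}[C\subset C']=\sum_{C'}U_{CC'}+\sum_{C'}[S\subset C'].$$
The last sum is orthogonal to $U_{SS'}$ by \eqref{orth}. Hence $\sum_{C'}U_{CC'}=U_{SS'}$, and by transposition $\sum_CU_{CC'}=U_{SS'}$. If $C\neq D$, $C'\neq D'$ and $c(C,D)\ne c(C',D')$, then $U_{CC'}U_{DD'}=P_x^{C'}P_y^{D'}=0$ for $x\in C$, $y\in D$. So $(U_{CC'})$ is a quantum isomorphism between the quotients when $U_{SS'}\neq0$.

It remains to show that $\sum_{S'}U_{SS'}=1$ for a node $S=s(x,y)$; the column sums follow by transposition. Fix $x'\in Z'$. The sets $D'=C(y',x')$, for $y'\ne x'$, partition $Z'\setminus\{x'\}$, and $u_{yx'}u_{xx'}=0$. Hence $u_{xx'}=\sum_{D'}P_y^{D'}u_{xx'}$. In the notation of (ii), each term equals
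$$P_y^{D'}P_x^{C'}u_{xx'}=U_{DD'}U_{CC'}u_{xx'},$$
whose range lies in $U_{SS'}$. So $u_{xx'}\le\sum_{S'}U_{SS'}$ for every $x'$, and this sum is $1$.

\medskip
(iii) We show by induction on the ordinal $\rho(K)$ that, for well-founded $K$,
\begin{equation}\label{rank}
[K\supset K']\ne0\ \Longrightarrow\ \rho(K')\le\rho(K).
\end{equation}
Let $L'\subsetneq K'$ be strong. By \eqref{orth}, $[K\supset K']\le[K\supsetneq L']$. So Lemma \ref{strict}(b) gives a strong module $L\subsetneq K$ with $[L\supset L']\ne0$. By induction $\rho(L')\le\rho(L)<\rho(K)$. As $L'$ is arbitrary, \eqref{rank} follows.

By \eqref{rank} and its transpose, $U_{KK'}\ne0$ implies $\rho(K)=\rho(K')$. If this rank is an ordinal, then $[L\supset K']=0$ for all strong $L\subsetneq K$, so $[K\supsetneq K']=0$ by Lemma \ref{strict}(b). By transposition $[K\subsetneq K']=0$. Lemma \ref{join} and its transpose now give $P_x^{K'}=Q_{x'}^K=U_{KK'}$ for all $x\in K$ and $x'\in K'$. So $(u_{xx'})_{x\in K,x'\in K'}$ is a quantum isomorphism on the range of $U_{KK'}$.
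\end{proof}

\end{document}
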